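\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\diff}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Edge-Matrix Factorization and Orbit-Products of\\ Gaussian Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the orbit-product theorem of Johnson, Chernyak and
Chertkov for Gaussian belief propagation (GaBP). The theorem identifies the GaBP
determinant estimate with the product over totally backtracking orbits,
evaluates each remaining class of orbits, and expresses the total correction as
a backtrackless determinant. We observe that the GaBP equations can be written
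as an equality between two products of matrices indexed by directed edges.
Taking determinants gives the correction formula. The same equality holds when
the edges are labeled by generators of a free group, and its logarithm then
gives every class of orbits at once.
\end{abstract}

\section{Introduction}

Gaussian belief propagation (GaBP) is an algorithm for approximate inference in
a Gaussian model with sparse information matrix $J=I-R$ \cite{Weiss01}. It
converges when the model is walk-summable \cite{Malioutov06}, and its fixed
point supplies an estimate $Z^\bp$ of $Z=\det J^{-1}$. Johnson, Chernyak and
Chertkov \cite{JCC09} determined exactly what this estimate contains and what it
omits. Their main result views $Z$ as a product over the orbits of the graph and
has three parts:
\begin{itemize}
\item[(i)] the totally backtracking orbits contribute $Z^\bp$ (their Theorem 2);
\item[(ii)] the other orbits fall into classes indexed by backtrackless orbits,
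and each class contributes a single factor with modified edge weights (their
Lemma 4 and Theorem 4);
\item[(iii)] $Z=Z^\bp\det(I-R')^{-1}$, where $R'$ is the backtrackless adjacency
matrix with those weights (their Theorem 5).
\end{itemize}
They prove (i) by Schur complements and a count of embeddings in the computation
tree. For (ii) they attach an infinite graph to each backtrackless orbit and use
an orbit bijection whose proof is omitted. Part (iii) is deduced from these and
a comparison of the convergence rates of two iterations.

Shorter arguments have since appeared, with a different method for each part.
Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{Banks24} prove a spectral
form of (i) by differentiating a product of Green functions of the tree. Le Jan
\cite{LeJan19} obtains (ii) for Markov loop measures from excursions along
subtrees. Anantharaman \cite{Anantharaman17} proves (iii), at any fixed point,
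by an intertwining relation. The shortest proof of (iii) that we know uses the
weighted Ihara--Bass formula of Watanabe and Fukumizu \cite{Watanabe09}; see
\cite{McKenzie26,Furuta26}. It inverts a matrix built from edge reversal, passes
to an auxiliary vertex matrix with rational entries, and then matches that
matrix with a rescaling of $I-R$.

Here all three parts are read off from one identity,
\[
(I-MQ)(I-R')=(I-M)(I+Q),
\]
whose entries are the GaBP equations. Each of its four factors has one role: $M$
generates all walks, $R'$ generates backtrackless walks, and $MQ$ and $Q$ give
the node and edge terms of $Z^\bp$. For (iii), this removes the inversion, the
auxiliary matrix and the matching step. For (i) and (ii), it removes the
computation tree, its Green functions and all decompositions of walks into
excursions.

The identity is a relative of the matrix products used for Ihara's formula by
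Bass \cite{Bass92} and by Foata and Zeilberger \cite{Foata99}. The use of a
trace of a logarithm over a group ring as a noncommutative determinant is also
found in \cite{Bass92}. Our contribution is this form of the GaBP equations,
together with the observation that it yields (i)--(iii) simultaneously.

\section{Preliminaries}

\subsection{Walks, Orbits and Cores}

Let $R=(r_{ij})$ be a real symmetric $n\times n$ matrix with zero diagonal. Its
graph $G$ has an edge $\{i,j\}$, and two directed edges $(ij)$ and $(ji)$,
whenever $r_{ij}\neq0$. We write $\partial i$ for the set of neighbors of $i$.
The model is \emph{walk-summable} if $|R|=(|r_{ij}|)$ has spectral radius
$\rho(|R|)<1$.

Throughout, $w$ denotes a closed walk with a specified starting point and length
$|w|\ge1$. Its weight $R^w$ is the product of $r_{ij}$ over its steps, with
multiplicity. An \emph{orbit} $\ell$ is a closed walk that is not a power of a
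shorter one, taken up to cyclic shift. We set $Z_\ell=(1-R^\ell)^{-1}$.

Read $w$ cyclically and delete consecutive pairs $(ij)(ji)$ until none is left.
The result, up to cyclic shift, is the \emph{core} $\Gamma(w)$. The walk is
\emph{backtrackless} if there is nothing to delete, and \emph{totally
backtracking} if $\Gamma(w)=\emptyset$. This operation is cyclic reduction in
the free group $F$ with one generator $s_{ij}=s_{ji}^{-1}$ for each edge. We use
the elementary fact that the cyclic reduction $\Gamma(x)$ of $x\in F$ is well
defined up to shift and invariant under conjugation \cite[\S1.4]{MKS66}. Thus
$\Gamma(xy)=\Gamma(yx)$, and $\Gamma(w)=\Gamma(s^w)$, where $s^w$ is the ordered
product of the labels $s_{ij}$ along $w$.

A nonempty core is a positive power of a unique backtrackless orbit $\gamma$,
which we call the \emph{type} of $w$. Totally backtracking walks have type
$\emptyset$. Let $\mathcal L_\gamma$ be the set of orbits of type
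$\gamma$.\footnote{Powers must be allowed for these classes to partition the
orbits, as intended in \cite{JCC09}. For example, the core of the orbit
$[123123121]$ goes twice around a triangle.} Every closed walk is one of the
$|\ell|$ shifts of a unique power $\ell^m$ of an orbit, and taking powers
preserves type. Hence, in a walk-summable model,
\begin{equation}\label{eq:orbits}
\sum_{w\text{ of type }\gamma}\frac{R^w}{|w|}
=\sum_{\ell\in\mathcal L_\gamma}\sum_{m\ge1}\frac{(R^\ell)^m}{m}
=\sum_{\ell\in\mathcal L_\gamma}\log Z_\ell .
\end{equation}
These sums converge absolutely, even when added over all types, because
$\sum_k\tr|R|^k/k<\infty$. Since $\log Z=\sum_k\tr R^k/k$, adding them gives the
familiar Euler product $Z=\prod_\ell Z_\ell$ \cite{Stark96,JCC09}.

\subsection{Gaussian Belief Propagation}

The GaBP variance messages $\alpha_{ij}$ satisfy
\begin{equation}\label{eq:bp}
\alpha_{ij}=\frac{r_{ij}^2}{1-\alpha_{i\diff j}},
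\qquad\text{where}\quad
\alpha_i=\sum_{k\in\partial i}\alpha_{ki},\quad
\alpha_{i\diff j}=\alpha_i-\alpha_{ji}.
\end{equation}
The modified edge weights are $r'_{ij}=r_{ij}/(1-\alpha_{i\diff j})$, so that
$\alpha_{ij}=r_{ij}r'_{ij}$. We write $(R')^w$ for their product along $w$. The
determinant estimate is defined by
\[
Z^\bp=\prod_i Z_i^\bp\prod_{\{i,j\}\in G}\frac{Z_{ij}^\bp}{Z_i^\bp Z_j^\bp},
\qquad Z_i^\bp=\frac1{1-\alpha_i},\qquad
Z_{ij}^\bp=\frac1{(1-\alpha_{i\diff j})(1-\alpha_{j\diff i})-r_{ij}^2}.
\]
On a given edge, put $a=1-\alpha_{i\diff j}$, $b=1-\alpha_{j\diff i}$ and
$q=1-r'_{ij}r'_{ji}=1-r_{ij}^2/(ab)$. The reciprocals of $Z_i^\bp$, $Z_j^\bp$
and $Z_{ij}^\bp$ are then $aq$, $bq$ and $abq$. This gives the form of the
estimate that appears in \cite{Banks24}:
\begin{equation}\label{eq:zbp}
Z^\bp=\frac{\prod_{\{i,j\}\in G}(1-r'_{ij}r'_{ji})}{\prod_i(1-\alpha_i)} .
\end{equation}

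In a walk-summable model, \emph{the} GaBP solution is the limit of iterating
(\ref{eq:bp}) from $\alpha=0$. Its existence is background from
\cite{Malioutov06}. To be self-contained, we recall it with a standard
diagonal-dominance estimate.

\begin{lemma}\label{lem:conv}
If $\rho(|R|)<1$, the iteration converges, and the limit has $\alpha_i<1$ and
$r'_{ij}r'_{ji}<1$. The limit is the value at $t=1$ of a power series solution
$\alpha(t)$ of (\ref{eq:bp}) for $tR$. This series has no constant term, and its
coefficients are non-negative and depend only on $|R|$.
\end{lemma}

\emph{Proof.} The vector $v=\sum_{k\ge0}|R|^k\mathbf 1$ is positive and
$|R|v<v$. Suppose that $0\le\alpha_{ij}\le|r_{ij}|v_i/v_j$ on every directed
edge. Then
\[
\alpha_i\le\alpha_{i\diff j}+|r_{ij}|v_j/v_i\le(|R|v)_i/v_i<1,
\]
so the updated messages obey the same bound. Now run the iteration on power
series, as $\alpha_{ij}\leftarrow t^2r_{ij}^2\sum_{m\ge0}\alpha_{i\diff j}^m$.
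The coefficients are non-decreasing from one iterate to the next, and their sums
are the bounded numerical iterates. Monotone convergence gives $\alpha(t)$, and
the bound persists in the limit. Finally, $q=(1-\alpha_i)/a>0$. \qed

\section{Edge-Matrix Factorization of Gaussian BP}

Define three matrices, indexed by directed edges, by listing their nonzero
entries:
\[
M_{(ij),(jk)}=r_{jk},\qquad
R'_{(ij),(jk)}=r'_{jk}\quad(k\ne i),\qquad
Q_{(ij),(ji)}=r'_{ji}.
\]
Thus $M$ allows any next step, $R'$ is the backtrackless matrix of \cite{JCC09},
and $Q$ holds the one step that $R'$ forbids. We begin with part (iii).

\begin{theorem}\label{thm:det}
For any solution of (\ref{eq:bp}) with all $\alpha_i\neq1$, we have
$\det(I-R')=Z^\bp\det(I-R)$. In particular, $Z=Z^\bp\det(I-R')^{-1}$ in
walk-summable models.
\end{theorem}

This theorem and the next both come from the following lemma.

\begin{lemma}\label{lem:fact}
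$Q+R'=M+MQR'$. Equivalently,
\begin{equation}\label{eq:fact}
(I-MQ)(I-R')=(I-M)(I+Q).
\end{equation}
\end{lemma}

\emph{Proof.} The nonzero entries of $MQ$ are
$(MQ)_{(ij),(kj)}=r_{jk}r'_{kj}=\alpha_{kj}$. So both sides of the first
identity are supported on the positions $((ij),(jl))$, where it reads
\[
r'_{jl}=r_{jl}+\sum_{k\in\partial j\diff l}\alpha_{kj}\,r'_{jl}.
\]
This is the definition of $r'_{jl}$. Multiplying out (\ref{eq:fact}) gives the
same identity. \qed

\emph{Proof of Theorem \ref{thm:det}.} Take determinants in (\ref{eq:fact}). The
matrix $MQ$ is block diagonal, with a rank-one block of trace $\alpha_j$ on the
edges entering $j$, so $\det(I-MQ)=\prod_j(1-\alpha_j)$. The matrix $I+Q$ is
block diagonal, with a $2\times2$ block of determinant $1-r'_{ij}r'_{ji}$ for
each edge. Lastly, $\det(I-M)=\det(I-R)$, since
$\tr M^k=\sum_{|w|=k}R^w=\tr R^k$ for all $k\ge1$. Now apply (\ref{eq:zbp}).
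\qed

\section{Orbit-Products from the Factorization}

\subsection{$Z^\bp$ and the Backtrackless Classes}

We turn to parts (i) and (ii). For a backtrackless orbit $\gamma$, let
$Z'_\gamma=(1-(R')^\gamma)^{-1}$.

\begin{theorem}\label{thm:orbit}
If $\rho(|R|)<1$, then
\[
\prod_{\ell\in\mathcal L_\emptyset}Z_\ell=Z^\bp
\qquad\text{and}\qquad
\prod_{\ell\in\mathcal L_\gamma}Z_\ell=Z'_\gamma
\]
for every backtrackless orbit $\gamma$. Consequently
$Z=Z^\bp\prod_{\gamma\neq\emptyset}Z'_\gamma$. All these products converge
absolutely.
\end{theorem}

The proof repeats that of Theorem \ref{thm:det}, with a version of $\log\det$
that counts only walks with prescribed cores. Fix any set $\mathcal C$ of cores.
We use matrices whose entries are formal power series in $t$, each coefficient
being a finite real linear combination of elements of $F$. For such a matrix
$X$, let $\tau(X)$ be the real power series obtained from $\tr X$ by replacing
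each $x\in F$ by $1$ if $\Gamma(x)\in\mathcal C$, and by $0$ otherwise. Since
$\Gamma(xy)=\Gamma(yx)$, we have $\tau(XY)=\tau(YX)$. When $X$ has no constant
term, put
\[
\Lambda(X)=\sum_{k\ge1}\frac{\tau(X^k)}{k}.
\]
Like $-\log\det(I-X)$, this is additive over products, by the usual argument.

\begin{lemma}\label{lem:log}
If $X$ and $Y$ have no constant term and $I-W=(I-X)(I-Y)$, then
$\Lambda(W)=\Lambda(X)+\Lambda(Y)$.
\end{lemma}

\emph{Proof.} Let $A=I-X$ and $B=I-Y$, and write a dot for $d/dt$. Cyclicity of
$\tau$ gives $\frac{d}{dt}\Lambda(X)=-\tau(A^{-1}\dot A)$, and also
\[
\tau\big((AB)^{-1}(\dot AB+A\dot B)\big)=\tau(A^{-1}\dot A)+\tau(B^{-1}\dot B).
\]
So the two sides have the same derivative, and neither has a constant term. \qed

\begin{lemma}\label{lem:trace}
Let $\rho(|R|)<1$. Put $\epsilon=1$ if $\emptyset\in\mathcal C$, and
$\epsilon=0$ otherwise. Then, with both sums absolutely convergent,
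\begin{equation}\label{eq:trace}
\sum_{\Gamma(w)\in\mathcal C}\frac{R^w}{|w|}
=\epsilon\log Z^\bp
+\sum_{\substack{\Gamma(w)\in\mathcal C\\ w\ \mathrm{backtrackless}}}
\frac{(R')^w}{|w|}.
\end{equation}
\end{lemma}

\emph{Proof.} Form $M$, $Q$ and $R'$ from $tR$ and $\alpha(t)$. Label each step
by multiplying these matrices on the right by $S=\mathrm{diag}(s_{ij})$. Because
$s_{ij}s_{ji}=1$, we have $SQS=Q$, and so $(MS)(QS)=MQ$. Multiplying the first
identity of Lemma \ref{lem:fact} on the right by $S$ therefore gives
\[
(I-MQ)(I-R'S)=(I-MS)(I+QS).
\]
By Lemma \ref{lem:log},
\begin{equation}\label{eq:logs}
\Lambda(MS)=\big[\Lambda(MQ)-\Lambda(-QS)\big]+\Lambda(R'S).
\end{equation}
The trace of $(MS)^k$ lists the closed walks of length $k$, each with its weight
and its label $s^w$. The trace of $(R'S)^k$ lists the backtrackless ones, with
modified weights. In the bracket no labels survive: $\tr(MQ)^k=\sum_i\alpha_i^k$,
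odd powers of $QS$ have zero diagonal, and $(QS)^2$ is diagonal with entry
$r'_{ij}r'_{ji}$ at both $(ij)$ and $(ji)$. Hence
\[
\Lambda(MQ)=-\epsilon\sum_i\log(1-\alpha_i),\qquad
\Lambda(-QS)=-\epsilon\sum_{\{i,j\}\in G}\log(1-r'_{ij}r'_{ji}).
\]
In view of (\ref{eq:zbp}), equation (\ref{eq:logs}) is exactly (\ref{eq:trace})
for $tR$, as an identity of power series.

It remains to set $t=1$. If $R\ge0$, each of the four series $\Lambda$ in
(\ref{eq:logs}) expands into non-negative terms. At $t=1$ the first is finite by
walk-summability, and the two in the bracket are finite by Lemma \ref{lem:conv}.
Hence so is the fourth. For general $R$, passing to $|R|$ replaces every term by
its absolute value, so all four expansions converge absolutely. \qed

\emph{Proof of Theorem \ref{thm:orbit}.} Apply (\ref{eq:orbits}) to the left
side of (\ref{eq:trace}). For $\mathcal C=\{\emptyset\}$, the right side is
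$\log Z^\bp$. For $\mathcal C=\{\gamma,\gamma^2,\dots\}$, the right side runs
over the $|\gamma|$ shifts of each $\gamma^m$, and so equals
$\sum_{m\ge1}((R')^\gamma)^m/m=\log Z'_\gamma$. The last formula follows by
grouping the absolutely convergent product $Z=\prod_\ell Z_\ell$ by type. \qed

\subsection{Spectral and Error Bounds}

The same formula yields the two accompanying bounds, Lemma 5 and Theorem 3 of
\cite{JCC09}. Neither was needed above.

\begin{corollary}
Let $\rho=\rho(|R|)<1$. Then $\rho(|R'|)\le\rho$. If $G$ has finite girth $g$,
then
\[
\frac1n\left|\log\frac{Z}{Z^\bp}\right|\le\frac{\rho^g}{g(1-\rho)}.
\]
\end{corollary}

\emph{Proof.} For $k\ge1$ we have
\[
T_k:=\sum_{|w|\ge k}\frac{|R^w|}{|w|}\le\sum_{m\ge k}\frac{n\rho^m}{m}
\le\frac{n\rho^k}{k(1-\rho)}.
\]
Apply (\ref{eq:trace}) to $|R|$, with $\mathcal C$ the set of cores of length
$k$. A walk is at least as long as its core, so $\tr|R'|^k\le kT_k$. Therefore
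$\rho(|R'|)=\limsup_k(\tr|R'|^k)^{1/k}\le\rho$. Next, $\log(Z/Z^\bp)$ is the sum
of $R^w/|w|$ over walks with nonempty core. These have length at least $g$, so
the sum is at most $T_g$ in absolute value. \qed

\section{Conclusion and Future Work}

The GaBP equations amount to the factorization (\ref{eq:fact}). Its determinant
is the backtrackless correction formula. Its logarithm, with labeled edges,
separates that formula into the totally backtracking orbits and the
backtrackless classes. Walk-summability serves only to select the fixed point
and to make the series converge.

Since (\ref{eq:fact}) tolerates noncommuting labels, it would be natural to try
the same argument for vector-valued Gaussian variables. We do not know whether
generalized belief propagation, suggested as a further direction in
\cite{JCC09}, admits a similar factorization.

\end{document}
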